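# The Tile Complexity of Thin Rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine up to a constant factor how many tile types are needed to self-assemble a thin $k\times N$ rectangle. In the abstract Tile Assembly Model, the answer has been known since 2004 to lie between $\Omega(N^{1/k}/k)$ and $O(N^{1/k})$. We first close this gap by showing that $N^{1/k}/16$ tile types are necessary at every temperature. Then we prove a lower bound of $\Omega(N^{1/k}/\tau)$ for two-handed self-assembly at temperature $\tau$, which is tight for every fixed $\tau\ge2$. Finally, we show that the analogous seeded bound fails exponentially in three dimensions.

## 1 Introduction

A growing crystal has no blueprint to consult. Each molecule that joins it senses only a few neighbors, so whatever the crystal knows about its final form must be handed from one molecule to the next. Crystals of designed DNA tiles use this process to compute as they grow [12].

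Winfree's abstract Tile Assembly Model (aTAM) [17] describes such growth mathematically. Its basic measure of cost is *tile complexity*, the number of tile types needed to build a shape. The tile complexity of an $N\times N$ square is $\Theta(\log N/\log\log N)$ for almost all $N$ [1,13]. That of an arbitrary shape, if scaling is allowed, is governed by its Kolmogorov complexity [16]. In both cases the shape has room for the computation that builds it.

The standard benchmark for shapes that lack this room is the *thin rectangle*, introduced by Aggarwal, Cheng, Goldwasser, Kao, Moisset de Espanés and Schweller [2]. They showed that a $k\times N$ rectangle can be built from $O(N^{1/k}+k)$ tile types at temperature 2, and that $\Omega(N^{1/k}/k)$ are necessary. For thin rectangles the additive $k$ is negligible, but the factor of $k$ between the two bounds has remained.

**Motivation:** This factor reflects a basic question about how much information can cross a cut of length $k$. The argument of [2], like the later Window Movie Lemma [11], records both the glues on the cut and the *order* in which they appear. There are $k!$ orders, and $(k!)^{1/k}=\Theta(k)$. Can a tile system really use the order of its attachments as extra memory?

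A negative answer was known only without cooperative binding. Furcy, Summers and Wendlandt [8] proved an $\Omega(N^{1/k})$ bound at temperature 1, using Catalan numbers to count the ways in which a simple path can cross a cut. Furcy, Summers and Withers [9] obtained the same bound for directed temperature-1 systems in two layers. Both proofs follow a single path of tiles. At temperature 2, where the upper bound holds, a tile may depend on several neighbors and a path no longer describes the growth.

Less is known in the two-handed model (2HAM), in which large assemblies may bind to one another. Seeded lower bounds need not carry over, since two hands can save a busy-beaver number of tile types [4]. Indeed, Schweller, Winslow and Wylie [15] built rectangles of constant height from $O(\log N/\log\log N)$ tile types by letting the temperature grow with $N$. We know of no earlier proof of a two-handed counterpart to the lower bound of [2], even at constant temperature.

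**Statement of Results:** In Section 3, we prove that a $k\times N$ rectangle requires $N^{1/k}/16$ tile types in the aTAM, for all $k$, $N$ and $\tau$. The tile complexity of thin rectangles is therefore $\Theta(N^{1/k})$ at every temperature $\tau\ge2$. In Section 4, we prove that $\Omega(N^{1/k}/\tau)$ tile types are required in the 2HAM, so the answer there is also $\Theta(N^{1/k})$ at every fixed $\tau\ge 2$. Neither bound assumes a unique terminal assembly, and both allow mismatched glues. In Section 5, we show that three-dimensional systems *can* use order as memory: $O(\log A)$ tile types can build a box of cross-sectional area $A$ and length $A^{\Omega(A)}$.

Our lower bounds replay an assembly in a new order that has a short noncrossing description. This extends the Catalan counting of [8] to cooperative and two-handed growth. Related uses of planarity to replace a factorial by an exponential appear in graph algorithms, notably in the Catalan structures of Dorn et al. [6] and in the count of planar reachability patterns by Bonamy et al. [3]. Our proofs do not rely on those results.

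## 2 Preliminaries and Notation

The two models are defined in Section 7.1.

### 2.1 Formulation of the Thin Rectangle Problem

Let $R_{k,N}=\{0,\dots,N-1\}\times\{0,\dots,k-1\}$. Following [2], we call $R_{k,N}$ *thin* if
$$k<\frac{\log N}{\log\log N-\log\log\log N}.$$
In that case $N^{1/k}>\log N/\log\log N$, and so $k=O(N^{1/k})$.

A system *self-assembles* a finite shape if every producible assembly can grow into a terminal assembly of that shape, up to translation. It does so *uniquely* if there is only one terminal assembly, up to translation. Our upper bounds achieve unique self-assembly. Our lower bounds use only the following consequence of self-assembling $R_{k,N}$: some producible assembly has shape $R_{k,N}$, and none has shape $R_{k,N'}$ with $N'>N$.

### 2.2 Noncrossing Partitions and Graphs

We use planarity through one consequence of the Jordan curve theorem.

**Fact 1.** *Let $z_0,\dots,z_{k-1}$ be the points of a column of $R_{k,N}$, in order, and let $a<b<c<d$. Among grid paths confined to this column and one fixed side of it, every path from $z_a$ to $z_c$ meets every path from $z_b$ to $z_d$.*

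A partition of an ordered set is *noncrossing* if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. The number of noncrossing partitions of $k$ points is the Catalan number $C_k=\binom{2k}{k}/(k+1)$. Since $\binom{2k}{k}\le4^k/2$ and $(k+1)^2\ge4k$, we have $kC_k^2\le16^{k-1}$.

A graph on an ordered set is *noncrossing* if it has no edges $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$. Such a graph on $n\ge3$ vertices is a subgraph of one of the $C_{n-2}$ triangulations of a convex $n$-gon. Hence, for every $n$, it has at most $2n$ edges, and there are at most $16^n$ such graphs.

## 3 Seeded Self-Assembly of $k\times N$ Rectangles

### 3.1 Self-Assembly with $O(N^{1/k}+k)$ Unique Tile Types

For the aTAM, the following upper bound is due to [2]. We give a version that also works with two hands, for use in Section 4.

**Theorem 1.** *For all $k,N,\tau\ge2$, there is a set of at most $8\lceil N^{1/k}\rceil+k$ tile types that uniquely self-assembles $R_{k,N}$ at temperature $\tau$, both in the aTAM and in the 2HAM.*

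The construction is a $k$-digit counter in base $\lceil N^{1/k}\rceil$. It grows in a zig-zag, a pattern known to suppress unseeded growth [14]. Section 7.2 gives the tile set and the proof. When $k=1$, a line of $N$ distinct tiles suffices.

### 3.2 $\Omega(N^{1/k})$ Unique Tile Types are Necessary

Our first main result matches this upper bound.

**Theorem 2.** *For all $k,N,\tau\ge1$, every aTAM system that self-assembles $R_{k,N}$ at temperature $\tau$ has at least $N^{1/k}/16$ tile types.*

The idea is to let growth cross a cut through one edge at a time, and to finish all the growth that this allows before using another edge. Each crossing then produces a connected patch of tiles. Disjoint patches cannot cross, and their arrangement determines the order of the crossings.

*Proof.* Suppose that the system has $t$ tile types. Fix a producible assembly $\alpha$ of shape $R_{k,N}$ and an order of attachments that produces it. Direct every grid edge of $R_{k,N}$ from its earlier tile to its later tile. The *predecessors* of a tile are the tails of the edges that enter it. The seed has no predecessors, and every other tile binds to its predecessors with total strength at least $\tau$.

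**The Replay:** *Window $x$* consists of the $k$ edges between columns $x$ and $x+1$, each named by its row. Consider a window that has the seed to its west. We rebuild $\alpha$ with all edges of this window initially *closed*. An unplaced tile is *ready* if its predecessors have been placed and no closed edge enters it.

1. In *phase $*$*, place ready tiles, starting with the seed, until none is left.
2. While some closed edge has its tail placed, open the lowest such edge $y$. Then, in *phase $y$*, place ready tiles until none is left.

The replay places every tile. Otherwise, at its end, the earliest unplaced tile in the original order would either be ready or be entered by an edge that could be opened. Consequently every window edge is opened.

Let $P_*$ and $P_y$ be the sets of tiles placed in the respective phases. The set $P_*$ is connected and lies west of the window. We claim that each nonempty $P_y$ is connected, contains the head of $y$, and lies on the side to which $y$ points.

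Indeed, a tile of $P_y$ was not ready just before $y$ was opened. So it is the head of $y$, or it has a predecessor in $P_y$. Such a predecessor is on the same side of the window, because the tail of every open edge was placed before phase $y$. Following predecessors backwards proves the claim.

The *signature* of the window consists of the order in which its edges are opened, their directions, and the tile types at their tails.

**Counting Signatures:** Define
$$B_*=\{y':\text{the tail of }y'\text{ is in }P_*\},\qquad B_y=\{y\}\cup\{y':\text{the tail of }y'\text{ is in }P_y\}.$$
The set $B_*$ is nonempty, since it contains the first edge opened. Together with the sets $B_y$ for which $y$ points west, it partitions the $k$ edges. To see this, note that an east-pointing edge has its tail in exactly one western patch, while a west-pointing edge $y$ lies in $B_y$ and in none of the other sets listed. Call this the *west partition*. Likewise, the sets $B_y$ for which $y$ points east form the *east partition*.

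If a block of the west partition has at least two edges, then all of their western endpoints lie in the corresponding patch. The patches are connected and disjoint, so the west partition is noncrossing by Fact 1. The same holds for the east partition.

These two partitions, with the block $B_*$ marked, determine the opening order and all directions. Initially, the edges available for opening are those of $B_*$, and they point east. At each step the lowest available edge $y$ is opened. We know its direction, so we can find $B_y$ as the block containing $y$ on the side to which it points. The other members of $B_y$ are exactly the edges that become available, and they point the opposite way.

The number of signatures is therefore at most $kC_k^2t^k\le16^{k-1}t^k$.

**Splicing:** Suppose that windows $x<x'$, both east of the seed, have the same signature. Let $\beta$ consist of columns $0,\dots,x'$ of $\alpha$ followed by columns $x+1,\dots,N-1$ of $\alpha$. Its shape is $R_{k,N+x'-x}$.

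We grow $\beta$ by going through the phases in their common order. Western phases are taken from the replay for $x'$, and eastern phases are taken, translated, from the replay for $x$. When a tile is placed, its predecessors on its own side are present. If it has a predecessor across the window, along edge $y$, then $y$ has been opened. In both replays the tail of $y$ is placed before phase $y$ and has the same type. So this predecessor is also present, with the correct type.

Strengths are nonnegative, so every attachment is valid. Thus $\beta$ is producible and longer than $\alpha$, a contradiction.

It follows that at most $16^{k-1}t^k$ windows lie east of the seed. By symmetry, the same bound holds to its west. Hence $N-1\le2\cdot16^{k-1}t^k$, which gives $N\le(16t)^k$. ∎

**Corollary 1.** *At every temperature $\tau\ge2$, the tile complexity of a thin $k\times N$ rectangle in the aTAM is $\Theta(N^{1/k})$. The implied constants are independent of $k$, $N$ and $\tau$.*

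## 4 Two-Handed Self-Assembly of $k\times N$ Rectangles

With two hands, many separate assemblies can straddle a cut. The bonds that join two of them may be far apart and on opposite sides of it. Nevertheless, a similar bound holds.

**Theorem 3.** *For all $k,N,\tau\ge1$, every 2HAM system that self-assembles $R_{k,N}$ at temperature $\tau$ has at least $2^{-137}N^{1/k}/\tau$ tile types.*

The proof proceeds as follows. We fix a column and replay the assembly so that each of its $k$ tiles starts a separate cluster. Clusters merge one pair at a time, and after each merger the new cluster absorbs everything it can that avoids the column. Two columns can be spliced if they agree on their tile types, on the sequence of mergers, and on the strength that the west side contributes to each merger.

The main task is to show that only $2^{O(k)}$ sequences of mergers can occur. To do so, we record for each bond which merger made it available, and we show that these records form noncrossing graphs. The full proof is in Section 7.3. We have not tried to optimize the constant.

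**Corollary 2.** *At every fixed temperature $\tau\ge2$, the tile complexity of a thin $k\times N$ rectangle in the 2HAM is $\Theta(N^{1/k})$.*

Theorem 3 also shows that high temperature is essential to the construction of [15]. Building a rectangle of constant height $k$ from $N^{o(1)}$ tile types requires $\tau\ge N^{1/k-o(1)}$.

## 5 Three-Dimensional Self-Assembly of Much Longer Shapes

The splicing step in Theorem 2 does not use planarity. In three dimensions, it shows that a box of cross-sectional area $A$ built from $t$ tile types has length $L\le2\,A!\,(2t)^A+1$. The analogue of Theorem 2 would remove the factorial and give $t=\Omega(L^{1/A})$. This is false.

**Theorem 4.** *There is a constant $b$ such that, for every power of two $m\ge2$, the box with cross-section $b\times bm$ and length $bm^{m+1}$ uniquely self-assembles in the three-dimensional aTAM at temperature 2 from $O(\log m)$ tile types.*

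Here $A=b^2m$ and $L^{1/A}\ge m^{1/b^2}$, so the number of tile types is only logarithmic in $L^{1/A}$. Moreover $L=A^{\Omega(A)}$, which matches the factorial bound up to the constant in the exponent.

Intuitively, the construction is a counter with $m$ digits in base $m$. Each digit is stored as the position of a mark in one row of an $m\times m$ square. To copy the square, we send one signal along the row for each digit, interleaved with $m$ clock signals. The value of a digit is conveyed by the number of clock signals that precede it. Section 7.4 contains the details.

## 6 Open Questions

Several questions remain. First, is the factor $1/\tau$ in Theorem 3 optimal, or does a stronger trade-off hold between temperature and tile complexity? Second, when $k=o(N^{1/k})$, Theorems 1 and 2 place the leading constant in the aTAM between $1/16$ and $8$, and it would be interesting to know its value. Finally, Theorem 4 uses a large constant number of layers. Do two layers already suffice at temperature 2? By [9], they do not for directed systems at temperature 1.

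## 7 Appendix

### 7.1 Description of the Seeded and Two-Handed Models

A *tile type* is a non-rotating unit square with a *glue* on each side. An *assembly* places tiles on a connected subset of $\mathbb Z^2$. Each pair of abutting glues interacts with a nonnegative integer *strength*, and two adjacent tiles form a *bond* if this strength is positive. In the standard model, which our constructions use, only equal glues form bonds. Our lower bounds do not need this restriction, so they also cover the flexible glue model of [2].

The strength *joining* two disjoint sets of tiles is the total strength of the bonds between them. A system consists of a finite set of tile types and a positive integer *temperature* $\tau$.

In the aTAM, a single designated *seed* tile is producible. A producible assembly can grow by one tile at any empty position where that tile is joined to it with strength at least $\tau$. The three-dimensional aTAM is the same, with unit cubes in $\mathbb Z^3$.

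In the 2HAM, every single tile is producible. So is the union of two disjoint translates of producible assemblies that are joined with strength at least $\tau$. In either model, a producible assembly that cannot grow is *terminal*.

### 7.2 Proof of Theorem 1

Give *strong* glues strength $\tau$ and *weak* glues strength $\lceil\tau/2\rceil$. An attachment then needs one strong bond or at least two weak ones. Let $m=\lceil N^{1/k}\rceil$ and $v=m^k-\lfloor N/2\rfloor$. Let $v_0,\dots,v_{k-1}$ be the base-$m$ digits of $v$, least significant first.

**The Tile Set:** Each row has a class $p\in\{\mathrm{bottom},\mathrm{middle},\mathrm{top}\}$. The horizontal glues are $(p,\uparrow,d)$ and $(p,\downarrow,d)$ for $0\le d<m$. Of these, $(\mathrm{bottom},\uparrow,d)$ and $(\mathrm{top},\downarrow,d)$ are strong, and the rest are weak. There are also three weak vertical glues: $(\uparrow,0)$, $(\uparrow,1)$ and $\downarrow$.

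* An *up tile* has west input $(p,\uparrow,d)$ and south input $(\uparrow,e)$, except that a bottom tile has no south glue and takes $e=1$. Write $d+e=d'+me'$ with $0\le d'<m$. The outputs are $(p,\downarrow,d')$ on the east and, unless $p=\mathrm{top}$, $(\uparrow,e')$ on the north. A top tile with $e'=1$ has no east glue.
* A *down tile* has west input $(p,\downarrow,d)$ and east output $(p,\uparrow,d)$. It has north input $\downarrow$ unless $p=\mathrm{top}$, and south output $\downarrow$ unless $p=\mathrm{bottom}$.
* The *starting column* consists of $k$ distinct tiles with no west glues. They are chained by new, distinct strong glues, which are outputs on the sides facing away from the seed. If $N$ is even, the seed is the bottom tile, and the tile in row $y$ has east output $(p,\uparrow,v_y)$. If $N$ is odd, the seed is the top tile, and this output is $(p,\downarrow,v_y)$.

There are $5m+3m+k$ types in all.

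**Seeded Growth:** Every type other than the seed has either one strong input or two weak inputs. These inputs determine the type, and outputs match only inputs. By induction, each tile attaches by all of its inputs, so every producible assembly exposes only outputs.

Growth is therefore forced. Up columns add one to the counter, and down columns copy it. The $\lfloor N/2\rfloor$-th up column overflows and exposes only weak east glues, so growth stops. The result is a unique terminal assembly $\alpha$ with exactly $N$ columns. We discard any tile types that do not occur in $\alpha$.

**Two-Handed Growth:** Call an assembly *loose* if it is one of the following:

* a single up or down tile;
* a *pair* of such tiles joined by a strong glue;
* a segment of the starting column that omits the seed.

A loose assembly has a first tile, which carries all of its exposed inputs, and its remaining tiles follow by strong bonds. We show by induction that every assembly producible in the 2HAM is either loose or *seeded*, meaning producible in the aTAM.

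Two seeded assemblies expose only outputs and cannot bind. A loose assembly can bind to a seeded one only by all the inputs of its first tile. Its tiles could then attach one at a time, so the result is seeded.

A strong bond between two loose assemblies joins two segments into a segment, or two single tiles into a pair. This is because no up or down tile has both a strong input and a strong output.

Two weak bonds between loose assemblies would require them to lie side by side in parallel, since both are straight. Segments have no west glues, so one pair would have to lie exactly on top of another. The lower pair has north glues, so it is a bottom pair, and it shows $\downarrow$ and $(\uparrow,e)$ from west to east. The upper pair is a top pair, and it shows $(\uparrow,e')$ and $\downarrow$. These do not match, which completes the induction.

Finally, every loose assembly occurs in $\alpha$. It can attach to a seeded assembly at the moment when its first tile would attach. Thus every producible assembly can grow into $\alpha$, which is the only terminal assembly. ∎

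### 7.3 Proof of Theorem 3

We begin with a form of Doty's observation that two-handed assemblies can be built greedily [7].

**Lemma 1.** *If a finite assembly producible in the 2HAM is partitioned into at least two parts, then some two parts are joined with strength at least $\tau$.*

*Proof.* In a sequence of combinations producing the assembly, take the first whose result does not lie within one part. Its two operands lie within two different parts and are joined with strength at least $\tau$. ∎

Suppose that the system has $t$ tile types, and fix a producible assembly $\alpha$ of shape $R_{k,N}$. Choose a column $x$, with tiles $z_0,\dots,z_{k-1}$ from bottom to top. All other tiles are *west* or *east*. A bond is *west* if both of its ends are in columns at most $x$, and *east* otherwise.

**The Replay:** Start with the single tiles outside column $x$. As long as possible, combine two of the resulting assemblies that are joined in $\alpha$ with strength at least $\tau$. Call the final assemblies *pieces*. Each piece is producible and connected by bonds, so it lies on one side of the column.

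Next create $k$ *clusters* $\{z_0\},\dots,\{z_{k-1}\}$. We name a cluster by the set of indices $i$ for which it contains $z_i$. A piece is *free* until it is absorbed by a cluster.

1. In *round 0*, while some free piece is joined to some cluster with strength at least $\tau$, absorb it into that cluster.
2. In *round $r\ge1$*, merge the first pair of clusters that are joined with strength at least $\tau$. Here "first" refers to a fixed ordering of all pairs of index sets. Then, while some free piece is joined to the new cluster with strength at least $\tau$, absorb it.

After each round, no free piece is joined with strength at least $\tau$ to any cluster or to any other free piece. By Lemma 1, the process continues through round $k-1$ and ends with one cluster equal to $\alpha$.

Let $\Pi_r$ be the partition of the indices after round $r$. Call $(\Pi_0,\dots,\Pi_{k-1})$ the *history* of the column. Let $W_r$ be the total strength of the west bonds between the two clusters merged in round $r$. The *signature* of the column consists of its $k$ tile types, its history, and the numbers $\min(\tau,W_r)$ for $1\le r<k$.

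**Lemma 2.** *No two columns have the same signature.*

*Proof.* Suppose that columns $x<x'$ do. Let $\beta$ consist of columns $0,\dots,x'$ of $\alpha$ followed by columns $x+1,\dots,N-1$. The two columns have the same tile types. So, relative to column $x'$ of $\beta$, the west bonds are those of the replay for $x'$, and the east bonds are those of the replay for $x$.

We build $\beta$ by following the common history. In each round we absorb the west pieces as in the replay for $x'$, and the east pieces as in the replay for $x$. The absorption of a piece uses only bonds on its own side, so it remains valid.

Consider the merger in round $r$. Let $W_r$ and $W'_r$ be its west strengths in the replays for $x$ and $x'$, and let $E_r$ be its east strength in the replay for $x$. We know that $W_r+E_r\ge\tau$ and $\min(\tau,W_r)=\min(\tau,W'_r)$. Hence $W'_r+E_r\ge\tau$, so the merger is valid in $\beta$.

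Thus $\beta$ is producible and has shape $R_{k,N+x'-x}$, a contradiction. ∎

**Lemma 3.** *At most $2^{136k}$ histories can occur.*

*Proof.* We encode a history by some noncrossing graphs and a short bit string.

**Labels:** Give each tile a label $(i,h)$, where $i$ is its *owner* and $h$ is its *trigger*. The tile $z_i$, and all tiles absorbed by its cluster in round 0, get the label $(i,i)$.

Now suppose that a piece is absorbed in a round that merges clusters $I$ and $J$. If the piece has a bond to a piece absorbed earlier in the same round, it copies the label of one such piece. Otherwise it has bonds to both of the old clusters $I$ and $J$, since neither alone was joined to it with strength $\tau$. Choose a tile bonded to it in each, with owners $i\in I$ and $h\in J$, and label all tiles of the piece $(i,h)$.

Fix a side $S\in\{\text{west},\text{east}\}$. Let $O_i$ consist of $z_i$ and the tiles on side $S$ with owner $i$. For $h\ne i$, let $Q_{i,h}\subseteq O_i$ consist of the tiles on side $S$ with label $(i,h)$. The following properties hold by induction on the order of absorption.

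* **(a)** A tile labelled $(i,h)$ belongs to the cluster containing $z_i$ from the first round $r$ in which $i$ and $h$ lie in one class of $\Pi_r$. Before that round it belongs to no cluster.
* **(b)** The sets $O_i$ are disjoint, and each is connected by bonds of side $S$.
* **(c)** Every tile of $Q_{i,h}$ is connected, within $Q_{i,h}$, to a tile that has a bond to $O_h$.

Consider a bond of side $S$ whose ends have different owners. Choose an end that enters a cluster in the later round, breaking ties arbitrarily. If this end has label $(i,h)$ and the other end has owner $j$, we say that the bond has *kind* $(S,i,j,h)$.

**There Are Few Kinds:** Let $H$ be the graph on $\{0,\dots,k-1\}$ in which $i$ and $j$ are adjacent when a bond of side $S$ joins $O_i$ to $O_j$. Such an edge gives a path from $z_i$ to $z_j$ inside $O_i\cup O_j$. By (b) and Fact 1, $H$ is noncrossing. Its degrees $d_i$ therefore satisfy $\sum_i d_i\le4k$.

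For each $i$, define a graph $H_i$ on the $d_i$ neighbors of $i$ in $H$. It has an edge $\{j,h\}$ whenever some bond has kind $(S,i,j,h)$ with $h\notin\{i,j\}$. Note that $h$ is a neighbor of $i$ by (c).

By (b) and (c), this bond gives a path from $z_j$ to $z_h$ inside $O_j\cup Q_{i,h}\cup O_h$. Two edges of $H_i$ with four distinct endpoints come from different triggers, so their paths are disjoint. By Fact 1, $H_i$ is also noncrossing.

On each side there are thus at most $16^k\prod_i16^{d_i}\le2^{20k}$ choices for $H,H_0,\dots,H_{k-1}$.

Call $(S,i,j,h)$ a *candidate* if $j$ is a neighbor of $i$ in $H$, and either $h\in\{i,j\}$ or $\{j,h\}$ is an edge of $H_i$. Every kind that occurs is a candidate, and the graphs determine the candidates. Each side has at most $\sum_i(2d_i+4d_i)\le24k$ candidates, so there are at most $48k$ altogether. The *weight* of a candidate is the total strength, possibly zero, of the bonds of that kind.

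**Recovering the History:** For distinct classes $I,J$ of $\Pi_r$, let $F_r(I,J)$ be the set of candidates $(S,i,j,h)$ such that

* one of $i,j$ lies in $I$ and the other lies in $J$, and
* $h$ lies in the same class of $\Pi_r$ as $i$.

By (a), both ends of a bond of kind $(S,i,j,h)$ belong to clusters after round $r$ exactly when the second condition holds. So the strength joining clusters $I$ and $J$ after round $r$ equals the total weight of $F_r(I,J)$.

Over all rounds and all pairs, any two of these sets are disjoint or nested. Indeed, suppose that $r\le r'$ and that $F_r(I,J)$ and $F_{r'}(I',J')$ share a candidate. Classes only grow, so after possibly exchanging $I'$ and $J'$ we have $I\subseteq I'$ and $J\subseteq J'$. It follows that $F_r(I,J)\subseteq F_{r'}(I',J')$. A family of distinct nonempty sets with this property, on at most $48k$ elements, has fewer than $96k$ members.

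Given the graphs and $\Pi_r$, a decoder can list all the sets $F_r(I,J)$ in a fixed order. Whenever it meets a nonempty set for the first time, it reads one bit saying whether the total weight of that set is at least $\tau$. It then knows which pair is merged next, and hence knows $\Pi_{r+1}$.

The history is therefore determined by the graphs of both sides and $96k$ bits. This gives at most $2^{40k}\cdot2^{96k}$ histories. ∎

By Lemmas 2 and 3,
$$N\le2^{136k}\,t^k\,(\tau+1)^{k-1}\le(2^{137}\tau t)^k,$$
which proves Theorem 3. ∎

### 7.4 Proof of Theorem 4

We describe the counter using a planar machine that visits each cell a bounded number of times, in the spirit of Hennie [10]. We then simulate this machine with tiles.

A *robot* has finitely many states and starts at the origin of a blank plane, whose cells can take finitely many colors. In each *visit*, it reads and rewrites the color of its cell and changes state. It then moves to a neighboring cell or halts. As part of a transition, it may also *seal* the cell.

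Its run is *$c$-tidy on $R_{k,N}$* if it halts, stays in $R_{k,N}$, visits each cell of $R_{k,N}$ between 1 and $c$ times, and seals each cell exactly on the last visit to that cell. Theorem 4 follows at once from the next two lemmas.

**Lemma 4.** *There are a constant $c$ and a fixed set of colors such that, for every $m=2^s\ge2$, some robot with $O(s)$ states has a $c$-tidy run on $R_{m,\,m^{m+1}}$.*

*Proof.* A color is a tuple of finitely many flags. Divide the rectangle into $m\times m$ squares $S_0,S_1,\dots,S_{m^m-1}$. A square is *complete* if

* all of its cells are flagged *written*, and its four sides are flagged;
* its diagonal cells carry *clock marks*;
* each of its rows contains exactly one *digit mark*.

The column of the digit mark in row $y$ is digit $y$ of the square's base-$m$ *value*.

**Start:** Using $O(s)$ states, the robot writes $s$ zeros in the bottom row and flags their ends. It repeatedly writes the successor of this binary number in the next row up, until the number consists of all ones. This locates row $m-1$.

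It then makes column 0 the first column of a complete square of value 0, and flags it as the west border. It builds each further column from the previous one, raising the clock mark by one row, until that mark is in the top row. This overwrites the binary counter and completes $S_0$. From now on, the robot alternates the following two operations.

**Increment:** The robot processes the rows of the latest square $S_j$ from the bottom up. If the digit mark of the current row is not in the last column, it moves that mark one step east and proceeds to Copy. Otherwise it moves the mark to the first column and continues with the next row. If the top row overflows, it proceeds to Finish.

**Copy:** The robot processes the columns of $S_j$ from west to east. For each digit mark in the current column, it walks east to the first cell that is not flagged written and puts a digit mark there. It then walks back to the previous digit mark in that row and resumes its scan of the column.

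Next it does the same for the clock mark of the current column. This time, before walking back, it flags the entire destination column as written. It takes the top and bottom flags of this column from the column to its west, and it carries any side flag from the source column in its state.

When column $x$ of $S_j$ is processed, the written cells are exactly those of $S_0,\dots,S_j$ and columns $0,\dots,x-1$ of $S_{j+1}$. Every mark therefore lands in column $x$ of $S_{j+1}$. Every return trip ends at the correct cell, because each row of $S_j$ has just one mark of each sort. Thus $S_{j+1}$ becomes a complete copy of $S_j$.

**Finish:** By induction, $S_j$ has value $j$ when it is completed. So the overflow occurs in $S_{m^m-1}$. The robot goes to the southeast corner and sweeps the rectangle column by column in a zig-zag, sealing every cell. It halts at the end of the west border.

In one Copy, each row carries just two round trips, one for its digit mark and one for its clock mark. Each column is scanned a bounded number of times. The other operations also visit each cell a bounded number of times. A cell of $S_j$ is involved only in Start, Finish, the Increment of $S_j$, and the Copies into and out of $S_j$. The total number of visits to a cell is therefore bounded independently of $m$. ∎

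**Lemma 5.** *For every $c$ and every finite set of colors, there is a constant $b$ with the following property. If a robot with $q$ states has a $c$-tidy run on $R_{k,N}$, then the $bN\times bk\times b$ box uniquely self-assembles at temperature 2 from $O(q)$ tile types.*

*Proof.* Each cell is represented by a $b\times b\times b$ *block*. A path of tiles follows the robot through the blocks and reads information by testing whether a position is already occupied. Reading through blocked growth is a standard technique in three dimensions [5].

**Layout of a Block:** A block has an *exit* for each of the four directions and each $a\in\{1,\dots,c\}$. It has $4c$ corresponding *entries*, which abut the exits of its neighbors. If the robot leaves a cell in direction $d$ on its $a$-th visit, the path uses exit $(d,a)$. Hence each entry and each exit is used at most once.

Each entry $\pi$ begins a *wire*, which is a path of positions. At its end, the wire branches towards all of the exits. For each ordered pair of distinct entries, there is a position $M(\pi,\pi')$ called a *mailbox*. Wire $\pi$ first passes all the mailboxes $M(\pi',\pi)$ and then all the mailboxes $M(\pi,\pi')$.

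To *pass* a mailbox, a wire goes through consecutive positions $u,u',u''$ that form a unit square with the mailbox, with $u'$ diagonally opposite it. The two wires that pass a mailbox use opposite quadrants of one plane around it.

This is a fixed finite diagram, and we can take its branchings and mergings to be binary. Draw it in a sufficiently large cubic lattice with vertex-disjoint paths, with each mailbox a vertex whose four edges are horizontal. Refine the lattice by a factor of 10, and bend the two wires around each mailbox. Call a position *spare* if it is not part of the diagram. After the refinement, the spare positions of a block are connected, and every other position has a spare neighbor in the block. This fixes $b$.

**Path Tiles:** Each glue names the directed step that it implements, modulo the lattice of blocks. A glue on the path also carries the robot's state and a bounded record of the current visit. Path glues have strength 2, except for the steps from $u'$ to $u''$, which have strength 1.

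The tile at $u$ *offers* a message by presenting a strength-2 glue to the mailbox. If the mailbox is empty, a tile carrying that message attaches there. A mailbox tile shows its message, with strength 1, towards the position $u''$ of each of its two wires. The tile at $u''$ attaches by cooperation between $u'$ and the mailbox. The path therefore waits until the mailbox is occupied, and it learns which message the mailbox contains.

At the mailboxes $M(\pi',\pi)$, wire $\pi$ offers the message "none". The other messages that it finds there will be pairs consisting of a visit number and the color left by that visit. From these it determines its own visit number $a$ and the current color. If it finds only "none", then $a=1$ and the cell is blank.

The path then computes the robot's transition. At every mailbox $M(\pi,\pi')$, it offers the pair consisting of $a$ and the new color, and it ignores what it reads there. Finally, it follows the branch to the required exit, or stops if the robot halts.

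Suppose that entry $\pi$ is used before entry $\pi'$. Then $M(\pi,\pi')$ receives the message of $\pi$ before $\pi'$ is entered. Meanwhile $M(\pi',\pi)$ receives "none", which blocks the later offer from $\pi'$. So each visit reads exactly the messages of the earlier visits to its cell, and the path simulates the robot correctly. The seed is the first tile of a wire entering the origin's block from the west. That entry is never otherwise used.

**Filling:** For each position $\lambda$ at which the path can stop or leave a block, fix a spanning tree of the block's grid graph. Root it at $\lambda$, and choose it so that all other non-spare positions are leaves. Such a tree exists by the two properties of spare positions.

On a sealing visit, the last path tile in the block starts the growth of filler tiles along its tree. The filler glues have strength 2 and name both $\lambda$ and the tree edge. Only leaves can be blocked, so every empty position of the block is filled. No filler tile leaves the block.

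**Uniqueness:** Outputs match only inputs, and every tile needs all of its inputs in order to attach. Hence nothing grows backwards. The two offers to a mailbox never compete, since the first wire waits for the mailbox to be filled. Filler never competes with the path, since it starts after all path and mailbox tiles of its block have been placed.

Every position thus receives the same tile in every complete assembly sequence. Since every cell is sealed, the unique terminal assembly is the whole box. A tile type is specified by a position in the block, a robot state and a bounded amount of further data, so there are $O(q)$ types. ∎
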